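# Initial Segments and the First-Order Theory of Transducer Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-state transducers order infinite words much as Turing machines order sets of numbers. We show that the first-order theory of the resulting transducer degrees is many-one equivalent to true second-order arithmetic, and hence undecidable. The proof rests on two structural theorems: every countable distributive lattice with a least element is an initial segment of the degrees, and every countable ideal has an exact pair. In particular, there are continuum many atoms and there are dense intervals. We also prove that the degree of the Thue–Morse word is not an atom. These results answer questions of Endrullis, Klop, and their coauthors.

The main tool is a factorisation of an infinite word into blocks that an automaton cannot tell apart. We arrange the blocks so that a second transducer can find the splitting points in the output of the first one.

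**Keywords:** transducers, infinite words, degrees, initial segments, undecidability, Thue–Morse word

## 1 Introduction

A natural way to compare two infinite words is to ask whether a finite-state transducer turns one into the other. The classes of mutually transducible words are the *transducer degrees* of Endrullis, Hendriks, and Klop [3]. The analogous degrees for letter-to-letter machines go back to Rayna [15]. Research on transducer degrees has two aims: to understand their order as a whole, and to locate familiar words in it.

Both lines have concentrated on *atoms*, the minimal degrees above that of the ultimately periodic words. The word $\prod_n 10^n$ has an atomic degree [3], and so does $\prod_n 10^{n^2}$ [2]. Endrullis, Karhumäki, Klop, and Saarela [4] then found an atom among the words given by polynomials of each positive order, which yields countably many atoms. Pairs of degrees without an infimum or without a supremum were exhibited in [5], and a diamond-shaped configuration by Kaufmann [8].

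For Turing degrees far more is known. Spector [17] constructed minimal degrees and exact pairs. Lachlan [11] realised countable distributive lattices as initial segments. Simpson [16] proved that the first-order theory is equivalent to second-order arithmetic. The papers [3, 6] ask how much of this picture holds for transducers. How many atoms are there? Which finite orders and distributive lattices occur? Are there dense intervals? How complex is the first-order theory? They also ask whether the Thue–Morse word has an atomic degree. To our knowledge these questions have remained open.

Our approach shares its use of idempotent blocks with the work of Kuperberg, Niwiński, Parys, and Skrzypczak [10] on index quantifiers, which does not consider degrees. To eliminate such quantifiers over $\omega$-words, they fix the word first and choose a transducer afterwards. The word is cut into blocks with the same idempotent value, a transducer tailored to the word detects the splitting points, and idempotents serve as padding that no longer affects this value. Over trees, they build a parameter in stages, defeating one automaton per stage by transferring its behaviour between two places that it cannot distinguish.

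Our splitting goes in the opposite direction. Padding with idempotents, we build a word on which each transducer eventually acts as a morphism on finitely many blocks. The blocks are designed so that the splitting points can be detected in the *output*, unless the output is ultimately periodic. This lets us classify all transducts of the word.

We obtain four results.

- Every countable distributive lattice with a least element is an initial segment of the transducer degrees (Theorem 3.1 and Corollary 3.2).
- Every countable ideal has an exact pair (Theorem 4.1).
- The first-order theory of the degrees is many-one equivalent to true second-order arithmetic (Theorem 5.1).
- The degree of the Thue–Morse word is not an atom (Theorem 6.1).

The overall plan of the first three results is borrowed from recursion theory. We use the finite extension method of Kleene and Post [9], a representation of lattices in the spirit of Lachlan [11], the scheme of Spector's exact pair theorem [17], and the coding of Nerode and Shore [14]. Those arguments rely on a machine that can search through possible extensions of its oracle. A transducer cannot do this, and the new steps are the ones that replace the search.

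## 2 Preliminaries

Alphabets are finite and non-empty. Two words are *comparable* if one is a prefix of the other. A morphism is *uniform* if the images of all letters have the same positive length. Morphisms are applied to $\omega$-words letter by letter.

**Transducers.** A transducer is a tuple $\tau=\langle A,B,Q,\iota,\delta\rangle$ with input alphabet $A$, output alphabet $B$, a finite set of states $Q$, an initial state $\iota$, and a transition function $\delta\colon Q\times A\to B^*\times Q$. A transition may output any finite word, including the empty one. For a finite or infinite word $x$, we write $\tau(x)$ for the concatenation of the outputs along the run over $x$.

**Degrees.** For $\omega$-words $x,y$ we write $y\le x$ if $y=\tau(x)$ for some transducer $\tau$. Transducers can be composed, so this is a preorder. We denote the induced equivalence by $\equiv$. Its classes are the *degrees*, and they form a partial order $\mathcal D$. The following observations are standard [3].

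**Fact 2.1.**

1. Two $\omega$-words with a common suffix are equivalent.
2. If $h$ is a morphism and $h(x)$ is infinite, then $h(x)\le x$. If moreover the images of distinct letters are incomparable, then $h(x)\equiv x$.
3. The ultimately periodic words form the least degree $\mathbf 0$.

Thus every degree contains a binary word. Since there are countably many transducers, a degree contains countably many words over a given alphabet, and every interval $[\mathbf 0,\mathbf a]$ is countable. An *atom* is a minimal degree above $\mathbf 0$. An *initial segment* is a downward closed set of degrees. An *ideal* is a non-empty initial segment in which any two elements have an upper bound.

**Idempotents.** We pad words using the following standard property of finite monoids.

**Fact 2.2.** *Let the letters of $A$ act as functions on a finite set $Q$. There exist $z\in A^*$, $n\geq1$, and $I\subseteq Q$ such that, for every $a\in A$, the word $(zaz)^n$ maps $Q$ into $I$ and fixes every element of $I$.*

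*Proof.* Choose $z$ whose image $I$ has the least size. Replacing $z$ by a power, assume that it acts as an idempotent. The image of $zaz$ is contained in $I$, so it equals $I$ by minimality. Since $zaz$ and $zzaz$ act in the same way, $zaz$ maps $I$ onto $I$. It therefore permutes $I$, and we can take $n=|Q|!$. ∎

**Periods.** A non-empty word is *primitive* if it is not a proper power. Every non-empty word is a power of a unique primitive word, its *root*. We need two classical facts [13].

**Fact 2.3.** *A word of length at least $s+t$ with periods $s$ and $t$ has period $\gcd(s,t)$ (Fine and Wilf). A primitive word $\rho$ occurs in $\rho^\omega$ only at offsets divisible by $|\rho|$.*

**Distributive lattices.** An element of a lattice is *join-irreducible* if it is not the least element and is not the join of two strictly smaller elements. Finitely generated distributive lattices are finite. In a finite distributive lattice, every element is the join of the join-irreducible elements below it. Moreover, a join-irreducible element that lies below $\ell_1\vee\dots\vee\ell_r$ lies below some $\ell_i$.

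## 3 Initial segments

Our first result describes a large class of lower intervals of $\mathcal D$.

**Theorem 3.1.** *Let $L$ be a countable distributive lattice with a least element $0$ and a greatest element $1\ne0$. There are $2^{\aleph_0}$ degrees $\mathbf a$ such that $[\mathbf 0,\mathbf a]$ is isomorphic to $L$.*

Adding a new greatest element to a lattice preserves distributivity, and every countable partial order embeds in a countable Boolean algebra. Using these remarks, the two-element lattice, and the chain $\mathbb Q\cap[0,1]$, we get the following.

**Corollary 3.2.** *Every countable distributive lattice with a least element is isomorphic to an initial segment of $\mathcal D$, and every countable partial order embeds in $\mathcal D$. There are $2^{\aleph_0}$ atoms. There is a non-trivial interval of $\mathcal D$ that is a dense linear order.*

### 3.1 Alphabets and restrictions

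Write $L$ as the union of a chain $L_0\subseteq L_1\subseteq\cdots$ of finite sublattices containing $0$ and $1$. Let $P_k$ be the set of join-irreducible elements of $L_k$, and take the alphabet
$$A_k=\{0,1\}^{P_k}.$$
For $a\in A_k$ and $\ell\in L_k$, let $a{\restriction}\ell$ be the restriction of $a$ to $\{p\in P_k\mid p\le\ell\}$. We extend this to words letter by letter. In particular $w{\restriction}1=w$, while $w{\restriction}0$ is a word over a one-letter alphabet. For $c\in A_k$, $p\in P_k$, and a bit $i$, let $c[p:=i]$ be $c$ with its value at $p$ set to $i$.

We now encode letters of $A_{k+1}$ by words over $A_k$. All products below are taken in a fixed order. Define a *separator*
$$\Gamma_k=\prod_{(b,c)\in A_k\times A_k} b\,b\,c\,b$$
and a morphism $\psi_k\colon A_{k+1}^*\to A_k^*$ by
$$\psi_k(a)=\prod_{(q,p,c)} c[p:=a(q)]\;\Gamma_k .$$
The last product ranges over all $q\in P_{k+1}$, $p\in P_k$, and $c\in A_k$ with $q\le p$. We call the letter $c[p:=a(q)]$ the *slot* $(q,p,c)$ of $\psi_k(a)$.

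The encoding respects restrictions, also after padding.

**Lemma 3.3.** *Let $z\in A_k^*$ and $n\ge1$. Let $\chi$ be the morphism $c\mapsto(zcz)^n$ on $A_k^*$, and let $\varphi=\chi\circ\psi_k$. Then $\varphi$ is uniform, and for all $\ell\in L_k$ and $a,a'\in A_{k+1}$,*
$$\varphi(a){\restriction}\ell=\varphi(a'){\restriction}\ell\iff a{\restriction}\ell=a'{\restriction}\ell .$$
*Consequently, $\varphi(w){\restriction}\ell\equiv w{\restriction}\ell$ for every $w\in A_{k+1}^\omega$.*

*Proof.* An element $q\in P_{k+1}$ satisfies $q\le\ell$ if and only if $q\le p\le\ell$ for some $p\in P_k$. Taking $\ell=1$ shows that there is at least one slot, so $\varphi$ is uniform.

The left-hand equality holds exactly when all corresponding slots have the same restriction to $\ell$. This means that $a(q)=a'(q)$ whenever $q\le p\le\ell$ for some $p\in P_k$, which is the right-hand equality. Hence $\varphi(w){\restriction}\ell$ is the image of $w{\restriction}\ell$ under an injective uniform morphism, and Fact 2.1 applies. ∎

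### 3.2 Splitting points in the output

The next lemma says that, on encoded words, a morphism can do nothing but restrict.

**Lemma 3.4.** *Let $h\colon A_k^*\to B^*$ be a morphism and let $w\in A_{k+1}^\omega$. If $h(\psi_k(w))$ is infinite, then it is equivalent to $w{\restriction}\ell$ for some $\ell\in L_k$.*

*Proof.* If all the words $h(c)$ are powers of one word, then $h(\psi_k(w))$ is periodic and we take $\ell=0$. Assume that this is not the case, and write $\Gamma=\Gamma_k$.

**Claim 3.5.** *If $h(c)\ne h(c')$, then $h(c\Gamma)$ and $h(c'\Gamma)$ are incomparable.*

*Proof of the claim.* Choose $b\in A_k$ for which $N=|h(b)|$ is greatest, and let $\rho$ be the root of $h(b)$. Suppose that $h(c\Gamma)$ and $h(c'\Gamma)$ are comparable. By symmetry, $h(c')=h(c)v$ for a word $v$ of length $s$ with $1\le s\le N$. Then $h(\Gamma)$ is a prefix of $v\,h(\Gamma)$, so it has period $s$.

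The factor $h(bb)$ of $h(\Gamma)$ has periods $s$ and $|\rho|$, and its length is $2N\ge s+|\rho|$. By Fact 2.3 and primitivity of $\rho$, the number $|\rho|$ divides $s$. Thus $h(\Gamma)$ has period $s$ and contains a power of $\rho$ of length $s$. It follows that $h(\Gamma)$ is a factor of $\rho^\omega$.

For every letter $e\in A_k$, the word $h(b)h(e)h(b)$ is then a factor of $\rho^\omega$. By Fact 2.3, $h(e)$ is a power of $\rho$. This contradicts our assumption. ◁

Call $p\in P_k$ *visible* if $h(c[p:=0])\ne h(c[p:=1])$ for some $c\in A_k$. Let $\ell$ be the join of the visible elements. Consider $a,a'\in A_{k+1}$.

Suppose that $a{\restriction}\ell=a'{\restriction}\ell$. For each slot $(q,p,c)$, either $p$ is not visible, or $q\le p\le\ell$ and so $a(q)=a'(q)$. In both cases this slot has the same image under $h$ in $\psi_k(a)$ as in $\psi_k(a')$. Hence $h(\psi_k(a))=h(\psi_k(a'))$.

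Suppose now that $a(q)\ne a'(q)$ for some $q\le\ell$. Since $q$ is join-irreducible in $L_{k+1}$, we have $q\le p$ for some visible $p$. So some slot has different images in the two words. Claim 3.5, applied to the first such slot, shows that $h(\psi_k(a))$ and $h(\psi_k(a'))$ are incomparable.

Therefore $a{\restriction}\ell\mapsto h(\psi_k(a))$ is a well-defined morphism under which distinct letters have incomparable images. It maps $w{\restriction}\ell$ to $h(\psi_k(w))$, and Fact 2.1 gives the result. ∎

### 3.3 The construction

*Proof of Theorem 3.1.* At stage $k$ we choose a non-empty word $u_k\in A_k^*$ and a morphism $\varphi_k=\chi_k\circ\psi_k$ as in Lemma 3.3. For $j\le k$ put
$$\Phi_{j,k}=\varphi_j\circ\cdots\circ\varphi_{k-1},\qquad v_{j,k}=\Phi_{j,j}(u_j)\,\Phi_{j,j+1}(u_{j+1})\cdots\Phi_{j,k-1}(u_{k-1}).$$
Here $\Phi_{k,k}$ is the identity and $v_{k,k}$ is empty. Both objects are known at the beginning of stage $k$. By induction, $\Phi_{j,k}$ is uniform and satisfies the equivalence of Lemma 3.3 for every $\ell\in L_j$.

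Let $x_j\in A_j^\omega$ be the limit of the words $v_{j,k}$ as $k\to\infty$. Then
$$x_k=u_k\,\varphi_k(x_{k+1})\qquad\text{and}\qquad x_j=v_{j,k}\,\Phi_{j,k}(x_k).$$
By Lemma 3.3, the degree of $x_k{\restriction}\ell$ is the same for all $k$ with $\ell\in L_k$. Denote it by $\mathbf x(\ell)$. The map $\mathbf x$ is monotone, $\mathbf x(0)=\mathbf 0$, and $\mathbf x(1)$ is the degree of $x_0$. The choice of the $u_k$ will make $\mathbf x$ reflect the order. The choice of the $\chi_k$ will make it onto $[\mathbf 0,\mathbf x(1)]$.

**Choice of $u_k$.** A *requirement* is a tuple $(j,\ell,m,\sigma)$, where $\ell,m\in L_j$ satisfy $\ell\not\le m$ and $\sigma$ is a transducer over the appropriate alphabets. It is *met* if $\sigma(x_j{\restriction}m)\ne x_j{\restriction}\ell$. List all requirements, with repetitions allowed, so that the $k$-th one has $j\le k$.

Let $(j,\ell,m,\sigma)$ be the $k$-th requirement, and write $F(w)=v_{j,k}\Phi_{j,k}(w)$. Choose $p\in P_k$ with $p\le\ell$ and $p\not\le m$, and letters $a,a'\in A_k$ that differ exactly at $p$. Then
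$$F(aw){\restriction}m=F(a'w){\restriction}m\quad\text{for all }w\in A_k^*,$$
while $F(a){\restriction}\ell$ and $F(a'){\restriction}\ell$ are distinct words of the same length $N$.

Suppose that $\sigma(F(aw){\restriction}m)$ has length at least $N$ for some $w$. Its prefix of length $N$ differs from $F(a){\restriction}\ell$ or from $F(a'){\restriction}\ell$. We let $u_k$ begin with $aw$ in the first case and with $a'w$ otherwise. Since $x_j$ begins with $F(u_k)$, the requirement is met. If there is no such $w$, we let $u_k$ begin with $a$. Then $\sigma(x_j{\restriction}m)$ is finite, and the requirement is met again.

We complete $u_k$ by appending one arbitrary *free* letter. Since all requirements are met, $\mathbf x(\ell)\le\mathbf x(m)$ implies $\ell\le m$.

**Choice of $\chi_k$.** Let $\tau_0,\tau_1,\ldots$ list the transducers with input alphabet $A_0$ and binary output. Let a letter $c\in A_k$ act on the states of $\tau_k$ as the word $\Phi_{0,k}(c)$ does. Take $z$, $n$, and $I$ from Fact 2.2, and put $\chi_k(c)=(zcz)^n$.

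After the prefix $v_{0,k}\Phi_{0,k}(u_k)$, the word $x_0$ consists of blocks $\Phi_{0,k}(\chi_k(c))$, where $c$ runs through the letters of $\psi_k(x_{k+1})$. The first block takes $\tau_k$ to a state $s\in I$, and every block leads from $s$ back to $s$. Let $h(c)$ be the output produced from $s$ on the block of $c$.

If $\tau_k(x_0)$ is infinite, then it has a common suffix with $h(\psi_k(x_{k+1}))$. By Lemma 3.4, its degree is $\mathbf x(\ell)$ for some $\ell$. Every degree below $\mathbf x(1)$ contains some $\tau_k(x_0)$, so $\mathbf x$ is an isomorphism from $L$ onto $[\mathbf 0,\mathbf x(1)]$.

**Counting.** Fix a rule for all choices except the free letters, for which there are at least two options at every stage. If two runs of the construction first differ at stage $k$, then they have the same $v_{0,k}$ and the same injective uniform $\Phi_{0,k}$, but different words $x_k$. So they produce different words $x_0$. This gives $2^{\aleph_0}$ words, and only countably many of them lie in any one degree. ∎

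## 4 Exact pairs

To quantify over sets of degrees, we represent ideals by pairs of degrees.

**Theorem 4.1.** *For every countable ideal $\mathcal I$ there are degrees $\mathbf b,\mathbf c\notin\mathcal I$ such that*
$$\mathcal I=\{\mathbf a\mid \mathbf a\le\mathbf b\text{ and }\mathbf a\le\mathbf c\}.$$
*In particular, every degree is the infimum of two strictly greater degrees.*

Two obstacles do not arise for Turing degrees. First, interleaving two words from $\mathcal I$ may lead outside $\mathcal I$, because their relative speed carries information. We therefore interleave them at the speeds dictated by transducers. Second, a transducer cannot search for an extension that produces more output. We show that such a search is needed only when the output is ultimately periodic.

*Proof.* Choose binary words $y_0\le y_1\le\cdots$ whose degrees are cofinal in $\mathcal I$. A *record* is a pair $(i,s)$ with an *index* $i\in\mathbb N$ and a bit $s$. We identify it with the binary word $1^i0s$. *Track $i$* of a sequence of records is the sequence of bits of its records of index $i$. For each $i$, some transducer extracts track $i$.

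**Interleaving.** We define infinite sequences of records $Y_k$ with the following properties:

- $Y_k$ uses only indices at most $k$, its track $k$ is $y_k$, and $Y_k\le y_k$;
- deleting the records of index $k+1$ from $Y_{k+1}$ gives $Y_k$.

Let $Y_0$ consist of the letters of $y_0$ with index $0$. Given $Y_k$, we have $Y_k\le y_{k+1}$. So some transducer $\theta$, whose output letters are records of index at most $k$, maps $y_{k+1}$ to $Y_k$. To obtain $Y_{k+1}$, run $\theta$ on $y_{k+1}$ and output the additional record $(k+1,s)$ whenever a letter $s$ is read.

**Conditions.** A *condition of level $k$* is a pair $(u,n)$, where $u$ is a finite sequence of records and $n\in\mathbb N$ is the number of records of $Y_k$ regarded as used. A *continuation* of it is a finite sequence $v$ of records whose records of index at most $k$ form the next $i$ records of $Y_k$, for some $i\ge0$. Records of higher index are unrestricted. *Moving along* $v$ gives the condition $(uv,n+i)$. Note that the set of continuations depends only on $k$ and $n$.

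To *promote* $(u,n)$, replace it by a condition $(u,n')$ of level $k+1$, where exactly $n$ of the first $n'$ records of $Y_{k+1}$ have index at most $k$. Every continuation of the promoted condition is a continuation of the original one.

**Stages.** List all pairs $(\tau_k,\sigma_k)$ of transducers with binary input and output. List also the countably many binary words with degree in $\mathcal I$. We maintain two conditions, both initially $(\varepsilon,0)$ of level $0$. At stage $k$ they are conditions $(u,n)$ and $(u',n')$ of level $k$, and we apply the first case that fits.

1. There are continuations $v$ and $v'$ of the respective conditions such that $\tau_k(uv)$ and $\sigma_k(u'v')$ are incomparable. Move along them.
2. There is a continuation $v$ of $(u,n)$ such that no continuation extending $v$ produces further output of $\tau_k$. Move along it.
3. Otherwise, do not move.

Next, append to each of the two sequences a record of index $k+1$, with its bit chosen so that the sequence is not a prefix of the $k$-th listed word. Continue each along $Y_k$ until a record of index $0$ has been appended. Finally, promote both conditions.

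Let $b$ and $c$ be the two limit words. Their degrees are not in $\mathcal I$. Each contains infinitely many records of index $0$. So in each of them the records of index at most $k$ appended from stage $k$ on form an entire suffix of $Y_k$. Hence track $k$ has a common suffix with $y_k$, and $y_k\le b,c$ for all $k$.

**Common lower bounds.** Suppose that $z=\tau_k(b)=\sigma_k(c)$ is infinite. Then Case 3 applied at stage $k$. Let $(u,n)$ be the condition for $b$ at the beginning of that stage, and write $\tau=\tau_k$. Since Cases 1 and 2 failed, the continuations $v$ of $(u,n)$ have two properties:

- (a) $\tau(uv)$ is a prefix of $z$;
- (b) $v$ extends to a continuation with strictly longer output.

For a continuation $v$, let $v^\infty$ be $v$ followed by all remaining records of $Y_k$, with nothing inserted. If some $\tau(uv^\infty)$ is infinite, then it equals $z$ by (a). In this case $z\le Y_k\le y_k$, so the degree of $z$ is in $\mathcal I$.

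Assume now that all the words $\tau(uv^\infty)$ are finite. Let $r$ be the number of states of $\tau$. By (b), there are continuations $v_0,\ldots,v_r$ for which the words $\tau(uv_i^\infty)$ have pairwise distinct lengths. Choose $N$ so large that each $v_i^\infty$ has a prefix $w_i$ that extends $v_i$, uses exactly $N$ records of $Y_k$, and satisfies $\tau(uw_i)=\tau(uv_i^\infty)$.

Two of the words, say $uw_i$ and $uw_j$, lead $\tau$ to the same state. They also admit the same further continuations. Applying (b) repeatedly after $w_i$, we get an increasing sequence of such continuations whose outputs converge to an infinite word $z'$. By (a),
$$\tau(uw_i)\,z'=z=\tau(uw_j)\,z'.$$
The two prefixes have different lengths, so $z'$ is periodic. Thus $z$ has degree $\mathbf 0\in\mathcal I$. ∎

## 5 The first-order theory

The two previous theorems determine the complexity of the theory of $\mathcal D$.

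**Theorem 5.1.** *The first-order theory of $\langle\mathcal D,\le\rangle$ is many-one equivalent to true second-order arithmetic.*

*Proof.* Binary words are sets of natural numbers, and the relation $\le$ between them is arithmetical. This gives one reduction. For the other we follow the method of Nerode and Shore [14].

Call a degree $\mathbf a$ *good* if $[\mathbf 0,\mathbf a]$ is a distributive lattice. This is a first-order property. For a good $\mathbf a$, define a graph $G_{\mathbf a}$ whose vertices are the atoms below $\mathbf a$. Two distinct vertices are adjacent if some join-irreducible element of $[\mathbf 0,\mathbf a]$ has exactly these two atoms below it. The graph is first-order definable in $\mathcal D$, uniformly in $\mathbf a$.

**Claim 5.2.** *If $\mathbf a$ is good and $X$ is a set of vertices of $G_{\mathbf a}$, then there are degrees $\mathbf b,\mathbf c$ such that $X$ is the set of vertices lying below both of them.*

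*Proof of the claim.* The degrees below finite joins of elements of $X$, with joins taken in $[\mathbf 0,\mathbf a]$, form a countable ideal of $\mathcal D$. By distributivity, its atoms are exactly the elements of $X$. Apply Theorem 4.1. ◁

**Claim 5.3.** *Every countably infinite simple graph $G$ is isomorphic to $G_{\mathbf a}$ for some good $\mathbf a$.*

*Proof of the claim.* Let $L$ consist of $G$ and all its finite subgraphs, not necessarily induced, including the empty one. This family is closed under union and intersection, so it is a countable distributive lattice. Its atoms are the single vertices. Its other join-irreducible elements are the single edges with their endpoints, and $G$ itself, which has infinitely many atoms below it. Apply Theorem 3.1 to $L$. ◁

By Claim 5.2, quantifiers over sets of vertices can be replaced by quantifiers over pairs of degrees. So from a monadic second-order sentence $\alpha$ about graphs we can compute a first-order sentence $\alpha'$ that holds in $\mathcal D$ if and only if $G_{\mathbf a}\models\alpha$ for some good $\mathbf a$.

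By the standard coding of structures in graphs [7, Section 5.5], there is a countably infinite graph in which fixed first-order formulae define a copy of $\langle\mathbb N,+,\cdot\rangle$ on a set of vertices. Given a sentence $\beta$ of second-order arithmetic, let $\alpha$ say that the structure defined by these formulae satisfies both $\beta$ and the Peano axioms with second-order induction.

If $\beta$ is true, then $\alpha'$ holds by Claim 5.3. Conversely, if $\alpha'$ holds, then $\beta$ is true, because the second-order Peano axioms have only the standard model. ∎

## 6 The Thue–Morse word

The Thue–Morse word is $t=t_0t_1\cdots$, where $t_n$ is the parity of the number of ones in the binary expansion of $n$. Write $\nu(n)$ for the exponent of $2$ in $n$. The *period-doubling word* is $d=d_1d_2\cdots=01000101\cdots$, where $d_n=\nu(n)\bmod 2$. Since $d_n=(t_{n-1}+t_n+1)\bmod 2$, we have $t\equiv d$.

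Let $d^-=d_1d_2d_4d_5d_7\cdots$ be obtained by deleting every third letter of $d$. As far as we know, this word was already singled out as a test case by Endrullis, Klop, and their coauthors. What was missing is a way to rule out all transducers from $d^-$ back to $d$.

**Theorem 6.1.** *The word $d^-$ is not ultimately periodic, $d^-\le t$, and $t\not\le d^-$. Hence the degree of the Thue–Morse word is not an atom.*

We show that a transducer mapping $d$ to itself must move along its output at a constant rational speed, up to a constant offset at suitable positions. This is a discrete relative of the rigidity of substitution tiling spaces studied by Barge and Swanson [1], although our proof does not use their results. We then find two places that the transducer treats identically but at which it must output different letters, as in the argument over trees in [10].

### 6.1 Blocks

A long factor of $d$ determines its own position modulo a large power of two.

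**Lemma 6.2.** *If $d_{m+i}=d_{m'+i}$ for all $1\le i\le 2^{h+1}$, then $2^h$ divides $m'-m$.*

*Proof.* Otherwise $v=\nu(m'-m)<h$. There is $i$ with $1\le i\le2^{v+2}\le 2^{h+1}$ and $\nu(m+i)=v+1$. Then $\nu(m'+i)=v$, so the two letters differ. ∎

Put $W_k=d_1\cdots d_{2^k-1}$. For even $k$ we have $d_{j2^k}=d_j$, and $d_{j2^k+i}=d_i$ whenever $0<i<2^k$. Therefore
$$d=W_k\,(d_1W_k)(d_2W_k)\cdots\qquad\text{and}\qquad W_{k+l}=W_k\,(d_1W_k)\cdots(d_{2^l-1}W_k).\tag{6.1}$$
We call $0W_k$ and $1W_k$ the *blocks of level $k$*.

For the rest of this section, let $\tau$ be a transducer with $\tau(d)=d$. Unlike in Section 3, we cannot pad the word so that all blocks act as one idempotent. However, they do act as permutations, in the same way at infinitely many levels. Functions on states are written on the right.

**Lemma 6.3.** *There are an even number $p\ge2$, a set $O$ of states of $\tau$, permutations $\pi_0,\pi_1$ of $O$, and states $s_1,s_2,\ldots\in O$ such that the following holds for every positive multiple $k$ of $p$.*

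1. *The block $aW_k$ leads from each $s\in O$ to $s\pi_a$. In the run over $d$, the state just before the letter at position $j2^k$ is $s_j$.*
2. *Let $\tau$ read a block of level $k+p$ from a state in $O$, and cut this block into $2^p$ blocks of level $k$. Then every pair in $O\times\{0,1\}$ is the starting state and first letter of one of them.*

The proof uses a word of minimal rank, like that of Fact 2.2, and is given in Appendix A. The lemma implies that $s_{j+1}=s_j\pi_{d_j}$ and $s_{j2^p}=s_j$. It also implies that every pair in $O\times\{0,1\}$ has the form $(s_j,d_j)$.

### 6.2 Constant speed

From now on $k$ ranges over positive multiples of $p$. Let $\lambda_k(s,a)$ be the length of the output on the block $aW_k$ from $s\in O$. Let $m_k(j)$ be the length of the output produced on $d$ before the letter at position $j2^k$ is read. Call $j,j'\ge1$ *twins* if $(s_j,d_j)=(s_{j'},d_{j'})$.

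**Lemma 6.4.** *There are a rational number $r>0$ and numbers $c_1,c_2,\ldots$ such that:*

1. *$\lambda_k(s,a)/2^k\to r$ for all $(s,a)\in O\times\{0,1\}$;*
2. *for each $j$, we have $m_k(j)=rj2^k+c_j$ for all sufficiently large $k$;*
3. *$c_j=c_{j'}$ whenever $j$ and $j'$ are twins.*

*Proof.* By Lemma 6.3(2), each value $\lambda_{k+p}(s,a)/2^{k+p}$ is a weighted average of all the values $\lambda_k(s',a')/2^k$, with all weights at least $2^{-p}$. So, from one level to the next, the least value does not decrease and the greatest does not increase. Their difference is multiplied by at most $1-2^{-p}$. Hence all values converge to a common limit $r$. The output is infinite, so some value at level $p$ is positive. Then all values at level $2p$ are positive, and $r>0$. This proves Item 1.

Fix $C\in\mathbb N$ with $r\ge2^{2-C}$, and let $j<j'$ be twins. The $j$-th and $j'$-th blocks of level $k$ produce the same output. For large $k$, its length is at least $r2^{k-1}\ge2^{k-C+1}$. Since the whole output is $d$, Lemma 6.2 shows that
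$$\frac{m_k(j')-m_k(j)}{2^{k-C}}$$
is an integer. Its numerator is $\sum_{j\le i<j'}\lambda_k(s_i,d_i)$, so by Item 1 these integers converge to $r(j'-j)2^C$. A convergent sequence of integers is eventually constant. Therefore
$$m_k(j')-m_k(j)=r(j'-j)2^k\quad\text{for all sufficiently large }k.\tag{6.2}$$

The numbers $j$ and $j2^p$ are always twins, so $r$ is rational. Moreover, $m_k(j2^p)=m_{k+p}(j)$, and (6.2) gives
$$m_{k+p}(j)-rj2^{k+p}=m_k(j)-rj2^k$$
for large $k$. This proves Item 2. Item 3 now follows from (6.2). ∎

### 6.3 Two indistinguishable places

*Proof of Theorem 6.1.* Clearly $d^-\le d\equiv t$. If $d^-$ were ultimately periodic, then the sequence $(d_{3n+1})_n$ would have an eventual period $P$. But there are arbitrarily large $n$ with $\nu(3n+1)=\nu(P)+1$, and for these $\nu(3(n+P)+1)=\nu(P)$. So $d^-$ is not ultimately periodic.

Suppose that some transducer maps $d^-$ to $d$. Compose it with the transducer that deletes every third letter, obtaining $\tau$ with $\tau(d)=d$. Just before each position divisible by $3$, the transducer $\tau$ is in a *blind* state: the two transitions from this state have the same target and the same output.

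Apply Lemmata 6.3 and 6.4 to $\tau$. Choose a positive multiple $j$ of $6$ such that $rj$ is an integer. The state $s_j$ is blind. Choose $j'$ with $s_{j'}=s_j$ and $d_{j'}\ne d_j$. Replacing $j'$ by $j'2^p$, we may assume that $j'$ is even.

The numbers $j-1$ and $j'-1$ are odd, so $d_{j-1}=d_{j'-1}=0$ and $s_{j-1}=s_j\pi_0^{-1}=s_{j'-1}$. Thus they are twins. Put $c=c_{j-1}=c_{j'-1}$.

For large $k$, consider the factors
$$(0W_k)(d_jW_k)\qquad\text{and}\qquad(0W_k)(d_{j'}W_k)$$
of $d$, beginning at positions $(j-1)2^k$ and $(j'-1)2^k$. They are read from the same state, and they differ only in one letter, which is read in the blind state $s_j$. So they produce the same output $v$, of length $(2r+o(1))2^k$. In the output word $d$, the two copies of $v$ begin just after positions
$$r(j-1)2^k+c\qquad\text{and}\qquad r(j'-1)2^k+c .$$

The number $\Delta=r2^k-c=rj2^k-m_k(j-1)$ is an integer, and $1\le\Delta\le|v|$ for large $k$. Reading the $\Delta$-th letter of both copies gives
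$$d_{rj2^k}=d_{rj'2^k}.$$
However, $\nu(rj2^k)-\nu(rj'2^k)=\nu(j)-\nu(j')$ is odd, because $d_j\ne d_{j'}$. This is a contradiction. ∎

## 7 Conclusions

Although they are defined by very weak machines, the transducer degrees share three central features of the Turing degrees: countable distributive initial segments, exact pairs for countable ideals, and a theory as complex as second-order arithmetic. The first of these comes from choosing the splitting points of a word together with the word itself. For the Thue–Morse word no such choice is available, but its self-similarity constrains transducers enough to produce a strictly smaller non-zero degree.

Several questions are left open. For Turing degrees, every countable upper semilattice with a least element is an initial segment, by a theorem of Lachlan and Lebeuf [12]. Our Lemma 3.4 uses distributivity, and we do not know whether every finite lattice is an initial segment of $\mathcal D$. We also do not know whether every degree has a minimal cover, or whether transducibility between automatic words is decidable. For the last question, Lemma 6.4 suggests trying to bound the possible speeds.

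## References

1. M. Barge and R. Swanson. Rigidity in one-dimensional tiling spaces. *Topology and its Applications* 154, 2007.
2. J. Endrullis, C. Grabmayer, D. Hendriks, and H. Zantema. The degree of squares is an atom. In *WORDS*, 2015.
3. J. Endrullis, D. Hendriks, and J. W. Klop. Degrees of streams. *Integers* 11B, 2011.
4. J. Endrullis, J. Karhumäki, J. W. Klop, and A. Saarela. Degrees of infinite words, polynomials and atoms. *International Journal of Foundations of Computer Science* 29, 2018.
5. J. Endrullis, J. W. Klop, and R. Bakhshi. Transducer degrees: atoms, infima and suprema. *Acta Informatica* 57, 2020.
6. J. Endrullis, J. W. Klop, A. Saarela, and M. Whiteland. Degrees of transducibility. In *WORDS*, 2015.
7. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
8. N. Kaufmann. A diamond structure in the transducer hierarchy. arXiv preprint, 2021.
9. S. C. Kleene and E. L. Post. The upper semi-lattice of degrees of recursive unsolvability. *Annals of Mathematics* 59, 1954.
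10. D. Kuperberg, D. Niwiński, P. Parys, and M. Skrzypczak. Generalised quantifiers based on Rabin-Mostowski index. arXiv:2601.04739, 2026.
11. A. H. Lachlan. Distributive initial segments of the degrees of unsolvability. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 14, 1968.
12. A. H. Lachlan and R. Lebeuf. Countable initial segments of the degrees of unsolvability. *Journal of Symbolic Logic* 41, 1976.
13. M. Lothaire. *Combinatorics on Words*. Addison-Wesley, 1983.
14. A. Nerode and R. A. Shore. Second order logic and first order theories of reducibility orderings. In *The Kleene Symposium*, North-Holland, 1980.
15. G. Rayna. Degrees of finite-state transformability. *Information and Control* 24, 1974.
16. S. G. Simpson. First-order theory of the degrees of recursive unsolvability. *Annals of Mathematics* 105, 1977.
17. C. Spector. On degrees of recursive unsolvability. *Annals of Mathematics* 64, 1956.

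## A Proof of Lemma 6.3

Let $Q$ be the set of states of $\tau$, and let $f_k\colon Q\to Q$ be the action of $W_k$. For even $k$, Formula (6.1) gives
$$W_{k+2}=W_k\,0\,W_k\,1\,W_k\,0\,W_k .$$
So $f_{k+2}$ is a fixed function of $f_k$, and the sequence $f_2,f_4,\ldots$ is ultimately periodic. Hence there are an even $p_0\ge2$ and a function $f$ such that $f_k=f$ for all positive multiples $k$ of $p_0$. Let $I$ be the image of $f$.

**Permutations.** Let $k$ be such a multiple and let $a\in\{0,1\}$. The word $W_kaW_k$ is a factor of $W_{k+p_0}$, so the image of its action has at least $|I|$ elements. This image is contained in $I$, so it equals $I$. Therefore the block $aW_k$ permutes $I$. Call this permutation $\pi_a$. It does not depend on $k$.

Let $G$ be the group generated by $\pi_0$ and $\pi_1$, and put
$$g_j=\pi_{d_1}\cdots\pi_{d_{j-1}}\qquad(j\ge1),$$
so that $g_1$ is the identity.

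Let $l$ be a positive multiple of $p_0$. The second identity in (6.1) gives $f=fg_{2^l}$, so $g_{2^l}$ is the identity on $I$. For $j\ge0$ and $1\le i\le2^l$, the prefix of $d$ of length $j2^l+i-1$ is
$$W_l\,d_1\,W_l\,d_2\cdots W_l\,d_j\;\cdot\;d_1\cdots d_{i-1}.$$
The product of the permutations $\pi_a$ along each copy of $W_l$ is $g_{2^l}$. Therefore
$$g_{j2^l+i}=g_{j+1}\,g_i.\tag{A.1}$$

**All pairs occur.** Since $l$ can be arbitrarily large, (A.1) shows that $\{g_j\mid j\ge1\}$ is closed under products. It is thus a subgroup of the finite group $G$. It contains $g_2=\pi_0$ and $g_3=\pi_0\pi_1$, so it is the whole of $G$.

Take any $(g,a)\in G\times\{0,1\}$. Choose $i\in\{1,2\}$ with $d_i=a$, and $j\ge0$ with $g_{j+1}=gg_i^{-1}$. For $n=j2^{p_0}+i$ we have $g_n=g$ by (A.1), and $d_n=a$ because $i<2^{p_0}$. So every pair in $G\times\{0,1\}$ has the form $(g_n,d_n)$. Choose a multiple $p$ of $p_0$ so large that every pair occurs with $n<2^p$.

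**Conclusion.** Let $\iota$ be the initial state of $\tau$. Put $s_1=\iota f$ and $s_j=s_1g_j$, and let $O$ be the orbit of $s_1$ under $G$. Item 1 follows from the first identity in (6.1).

For Item 2, write
$$aW_{k+p}=(aW_k)(d_1W_k)\cdots(d_{2^p-1}W_k).$$
If this word is read from $s\in O$, then the block $d_nW_k$ is entered in the state $s\pi_ag_n$. As $n$ ranges over $1,\ldots,2^p-1$, the pair $(g_n,d_n)$ takes every value in $G\times\{0,1\}$. Since $G$ acts transitively on $O$, the pair $(s\pi_ag_n,d_n)$ takes every value in $O\times\{0,1\}$. ∎
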